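\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\reals}{\mathbb R}
\newcommand{\ints}{\mathbb Z}
\newcommand{\cantor}{{}^{\nat}2}
\newcommand{\baire}{{}^{\nat}\nat}
\newcommand{\lines}{\mathcal L}
\newcommand{\setdef}{\;|\;}

\title{On Borel two-point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over every local field of positive characteristic there is a Borel (in fact $G_\delta$) subset of the plane which meets each line in exactly two points. The same holds over every complete separable valued field which is not locally compact. Over the reals the problem remains open, but our method gives a Borel set of reals in which each positive distance occurs exactly once.
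\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
A \emph{two-point set} over a field $F$ is a set $X\subseteq F^2$ which meets every line in exactly two points. Mazurkiewicz \cite{mazurkiewicz} built one over $\reals$ in 1914, by going through a well-ordering of the lines and adding points to each line which does not yet have two. His argument works over any infinite field. Whether a two-point set can be Borel is a classical problem; see \cite{mauldin-problems,mauldin}. The best positive result is the following (see also \cite{vidnyanszky}).

\begin{thm}[\cite{miller}]
If $V=L$, there is a coanalytic two-point set over $\reals$.
\end{thm}

In the other direction, a two-point set over $\reals$ cannot be $F_\sigma$ \cite{larman,baston-bostock}, nor the union of countably many rectifiable sets and a set of length zero \cite{mauldin}.

Miller's method applies to many objects built by transfinite recursion, and for some of them, such as infinite mad families, it cannot be improved \cite{mathias}. But Horowitz and Shelah found a Borel maximal eventually different family \cite{medf-borel} and a Borel maximal cofinitary group \cite{mcg-borel}. Schrittesser \cite{medf-closed} then made the former closed; for later work see \cite{mejak-schrittesser,he-zhuang-zhou}. These constructions avoid recursion by changing a function on a sparse set, where the change hardly affects its relation to other functions. A point of the plane has no such spare part.

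\medskip

We prove that two-point sets can nevertheless be Borel.

\begin{thm}\label{t.main}
Over every local field of positive characteristic there is a $G_\delta$ two-point set.
\end{thm}

We know of no earlier Borel example over any non-discrete locally compact field. Like the real plane, the planes in Theorem~\ref{t.main} are locally compact and carry a Haar measure, so no argument from measure or category which is valid for all local fields can exclude Borel two-point sets. We do \emph{not} settle the problem over $\reals$. In fact, the local fields of characteristic zero are exactly the complete separable fields which we leave open:

\begin{thm}\label{t.general}
Let $F$ be complete and separable with respect to a non-trivial absolute value, and suppose $F$ is not $\reals$, $\mathbb C$, or a finite extension of some $\mathbb Q_p$. Let $d\geq2$, and let $\nu$ be a Borel function from the lines of $F^d$ to $\{2,3,\dots\}$. Then there is a $G_\delta$ set $X\subseteq F^d$ which meets each line $\ell$ in exactly $\nu(\ell)$ points.
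\end{thm}

The proof has two parts. First, we replace transfinite recursion by self-reference. This works in any Polish space, and it also yields the following analogue of a two-point set on the real line.

\begin{thm}\label{t.distance}
There is a Borel set $A\subseteq\reals$ such that each positive real is the distance of exactly one pair of points of $A$.
\end{thm}

Second, we choose points on all lines at once so that the choices hardly interfere. Over a local field this is the heart of the matter. We do it by making a linear map self-adjoint through an arbitrarily small perturbation.

\medskip

{\it Note:}
The first part combines the proof of Kleene's recursion theorem (see \cite{moschovakis}) with an idea from \cite[\S4]{medf-closed}: a definition becomes simpler when each object carries its witnesses. Coding information into the position of a point goes back to \cite{miller}. In the second part, we trap a polynomial in a proper subgroup and then shift it off zero, as Keleti \cite{keleti} and M\'ath\'e \cite{mathe} do when building large sets that avoid configurations. Our graphs play the role of the Venetian blinds of Besicovitch and Davies \cite{davies}. Maps which are linear in the digits of a power series were used to build Kakeya sets in \cite{dummit-hablicsek}.

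\medskip

\paragraph{B}
For descriptive set theory we follow \cite{kechris}. We write $S_y$ for the section $\{w\setdef (y,w)\in S\}$. We use the Lusin--Novikov theorem \cite[18.10]{kechris} in this form: if $T$ and $Z\neq\emptyset$ are Polish and $R\subseteq T\times Z$ is Borel with countable sections, there are Borel maps $f_n\colon T\to Z$ with $R_m\subseteq\{f_n(m)\setdef n\in\nat\}$ for all $m\in T$.

In Sections~\ref{s.noncompact} and~\ref{s.local}, $F$ is complete and separable with respect to a non-trivial non-archimedean absolute value, and $O=\{x\in F\setdef |x|\leq1\}$. We give $F^d$ the maximum norm. A \emph{ball} is a closed ball whose radius is a non-zero value of $|\cdot|$.

Each line $\ell\subseteq F^d$ can be written uniquely as $p_\ell+Fv_\ell$, where for some $j\leq d$ the following hold: $\|v_\ell\|=1$; the $j$th coordinate of $v_\ell$ is the first one of absolute value $1$, and it equals $1$; and the $j$th coordinate of $p_\ell$ is $0$. The pairs $(p_\ell,v_\ell)$ form a closed subset of $F^d\times F^d$. This makes the set $\lines$ of lines a zero-dimensional Polish space. Observe that
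\begin{equation}\label{e.normal}
x=p_\ell+\alpha v_\ell\quad\text{implies}\quad |\alpha|\leq\|x\|\ \text{ and }\ \|p_\ell\|\leq\|x\|.
\end{equation}

\medskip

\paragraph{C}
In Section~\ref{s.recipe} we prove a fixed point lemma and use it to reduce Theorem~\ref{t.general} to the existence of what we call a reservoir. Section~\ref{s.noncompact} constructs a reservoir in the easier case, where $F$ is not locally compact. Section~\ref{s.local} does so for local fields of positive characteristic, and completes the proofs of Theorems~\ref{t.main} and~\ref{t.general}. Theorem~\ref{t.distance} is proved in Section~\ref{s.distance}.

\section{A self-referential recipe}\label{s.recipe}

We would like to let each line look at the points which other lines have placed on it, and then add as many points as it lacks. This is circular, and we have no well-ordering with which to break the circle. The way out is to offer each line a Cantor set of points to choose from. We begin with an abstract version of this idea.

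\begin{lem}\label{l.witness}
If $Y$ is Polish and $g\colon Y\to\nat$ is Borel, there is a $G_\delta$ set $S\subseteq Y\times\cantor$ with $|S_y|=g(y)$ for all $y\in Y$.
\end{lem}

\begin{proof}
The set $H=\{(y,i)\in Y\times\nat\setdef i<g(y)\}$ is Borel. By \cite[13.7]{kechris} there are a closed set $E\subseteq\baire$ and a continuous bijection $\varphi\colon E\to H$. Let $S$ consist of the pairs $(y,w)$ such that $w\in E$ and $y$ is the first coordinate of $\varphi(w)$. Then $S$ is closed in $Y\times\baire$ and $|S_y|=g(y)$. Now identify $\baire$ with a $G_\delta$ subset of $\cantor$.
\end{proof}

\begin{lem}\label{l.fixed}
Let $T$ be Polish and $Z=T\times\cantor$. Let $f_n\colon T\to Z$ for $n\in\nat$, and $G\colon T\times\mathcal P(\nat)\to\nat$, be Borel. Then there is a $G_\delta$ set $V\subseteq Z$ such that for every $m\in T$,
\[
|V_m|=G\big(m,\{n\setdef f_n(m)\in V\}\big).
\]
\end{lem}

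\begin{proof}
Let $U\subseteq\cantor\times(\cantor\times Z)$ be a $G_\delta$ set whose sections $U_e$ include all $G_\delta$ subsets of $\cantor\times Z$ \cite[22.3]{kechris}. For $e\in\cantor$ put $V^e=\{z\in Z\setdef(e,e,z)\in U\}$. The function
\[
g(e,m)=G\big(m,\{n\setdef f_n(m)\in V^e\}\big)
\]
is Borel on $\cantor\times T$. By Lemma~\ref{l.witness} there is a $G_\delta$ set $S\subseteq\cantor\times T\times\cantor$ with $|S_{(e,m)}|=g(e,m)$ for all $e$ and $m$. Choose $e$ with $U_e=S$ and let $V=V^e$. Then $V=S_e$, so $V$ is $G_\delta$ and $|V_m|=g(e,m)$ for every $m$.
\end{proof}

Note that the dependence of $m$ on the $f_n(m)$ need not be well-founded. In exchange, we control only the size of $V_m$ and not which elements it has.

\medskip

Now let $P$ be a Polish space. Let $\lines$ be a Polish space of subsets of $P$, called lines, such that $\{(x,\ell)\setdef x\in\ell\}$ is Borel. Put $Z=\lines\times\cantor$. We call $\ell$ the \emph{owner} of $(\ell,w)\in Z$.

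\begin{dfn}
A \emph{selector} is a map $a\colon Z\to P$ such that $a(\ell,w)\in\ell$ for all $(\ell,w)\in Z$. Given a selector, $z\in Z$ is a \emph{visitor} of the line $m$ if $a(z)\in m$ and $m$ is not the owner of $z$. A \emph{reservoir} is an injective Borel selector for which no line has more than two visitors.
\end{dfn}

\begin{lem}\label{l.recipe}
Suppose $a$ is a reservoir and $\nu\colon\lines\to\{2,3,\dots\}$ is Borel. Then there is a Borel set $X\subseteq P$ with $|X\cap m|=\nu(m)$ for every line $m$. If $a$ is a homeomorphism onto its image, $X$ can be taken to be $G_\delta$.
\end{lem}

\begin{proof}
Let $R_m$ be the set of visitors of $m$. This defines a Borel set $R\subseteq\lines\times Z$ whose sections have at most two elements. Take Borel maps $f_n$ as in the Lusin--Novikov theorem, and apply Lemma~\ref{l.fixed} to
\[
G(m,J)=\nu(m)-\big|R_m\cap\{f_n(m)\setdef n\in J\}\big|.
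\]
We obtain a $G_\delta$ set $V\subseteq Z$ with $|V_m|+|R_m\cap V|=\nu(m)$ for every $m$. Let $X=a[V]$. A point of $X\cap m$ is the image of a unique $z\in V$, which is either owned by $m$ or a visitor of $m$. Hence $|X\cap m|=\nu(m)$.

The set $X$ is Borel by \cite[15.1]{kechris}. If $a$ is a homeomorphism onto its image, then $X$ is a Polish subspace of $P$ and so is $G_\delta$ \cite[3.11]{kechris}.
\end{proof}

\section{A reservoir without compactness}\label{s.noncompact}

If $F$ is not locally compact, each ball has room for infinitely many independent choices, and we can build a reservoir greedily.

\begin{prop}\label{p.noncompact}
If $F$ is not locally compact, there is a reservoir for the lines of $F^d$ which is a homeomorphism onto its image.
\end{prop}

\begin{proof}
As $O$ is complete but not compact, there is $\kappa\in(0,1)$ such that $O$ is not a finite union of sets of diameter at most $\kappa$. Rescaling, we get:
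\begin{itemize}
\item[$(*)$] If a line meets a ball of radius $\rho$, then the intersection is not a finite union of sets of diameter at most $\kappa\rho$.
\end{itemize}
Let $\angle(\ell,m)=\|v_\ell\wedge v_m\|$ be the largest absolute value of a $2\times2$ minor of $(v_\ell,v_m)$. This function is continuous and vanishes only on parallel lines. Taking the wedge product with $v_m$ shows:
\begin{itemize}
\item[$(**)$] If $x,x'\in\ell$ are each within $\delta$ of a point of $m$, then $\|x-x'\|\cdot\angle(\ell,m)\leq\delta$.
\end{itemize}

Fix a compatible metric on $Z$ bounded by $1$. We construct radii $\rho_n\leq1$ and countable partitions $\mathcal P_n$ of $Z$ into non-empty clopen sets of diameter at most $2^{-n}$, each partition refining the previous one. To the cells $C\in\mathcal P_n$ we assign pairwise disjoint balls $B_C$ of radius $\rho_n$ such that $B_C$ meets the owner of every element of $C$. To begin, let $\rho_0=1$, and partition $Z$ according to the ball of radius $1$ which contains $p_\ell$, where $\ell$ is the owner.

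Given level $n$, let $N=n+1$ and pick a radius $\rho=\rho_{n+1}\leq\kappa\rho_n^2/N^2$. Write $C^-$ for the cell of $\mathcal P_n$ containing a cell $C\in\mathcal P_{n+1}$. By \eqref{e.normal} we can take $\mathcal P_{n+1}$ so fine that whenever $\ell$ and $\ell'$ own elements of the same cell $C$, each point of $\ell\cap B_{C^-}$ is within $\rho$ of a point of $\ell'$. For each $C$ fix the owner $\ell_C$ of some element of $C$. Enumerate $\mathcal P_{n+1}$ in order type at most $\omega$. Going through this list, choose a center $x_C\in\ell_C\cap B_{C^-}$ for the ball $B_C$ of radius $\rho$ so that:
\begin{enumerate}[(i)]
\item $x_C\notin B_{C_1}$ for each earlier cell $C_1$ in the list;
\item if $C_1,C_2$ are earlier cells with $C_1^-\neq C_2^-$, then no line $m$ with $\angle(\ell_C,m)\geq1/N$ meets all of $B_{C_1},B_{C_2},B_C$ in points of norm at most $N$.
\end{enumerate}

To see that this is possible, it suffices by $(*)$ to check that each $C_1$ in (i), and each pair in (ii), excludes a set of centers of diameter at most $\kappa\rho_n$. For (i) this is clear. For (ii), suppose $x$ and $x'$ are excluded because of the lines $m$ and $m'$. Take points $q'_1\in B_{C_1}$, $q_2'\in B_{C_2}$ and $q'$ on $m'$, all of norm at most $N$, with $\|q'-x'\|\leq\rho$. Since $\|q_1'-q_2'\|>\rho_n$, we have $q'=(1-\tau)q_1'+\tau q_2'$ with $|\tau|,|1-\tau|\leq N/\rho_n$. Replacing $q_i'$ by a point of $m\cap B_{C_i}$ gives a point of $m$ within $\delta=N\rho/\rho_n$ of $q'$. So both $x$ and $x'$ are within $\delta$ of a point of $m$. By $(**)$ we get $\|x-x'\|\leq N\delta\leq\kappa\rho_n$.

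The balls are nested and $\rho_n\to0$. Let $a(z)$ be the point common to all $B_C$ with $z\in C$. As lines are closed, $a$ is a selector. As the cells form a base and $a^{-1}[B_C]=C$, it is a homeomorphism onto its image.

Finally, suppose $z_1,z_2,z_3$ are distinct visitors of a line $m$. Their owners meet $m$ and differ from it, so they are not parallel to $m$. For large $n$, the $z_i$ lie in distinct cells of $\mathcal P_n$, we have $\|a(z_i)\|\leq n+1$, and the cells $C_i\in\mathcal P_{n+1}$ containing them satisfy $\angle(\ell_{C_i},m)\geq1/(n+1)$. Then (ii) fails for whichever $C_i$ comes last in the list.
\end{proof}

\section{Symmetrizing away collinear triples}\label{s.local}

In this section $k$ is a finite field, $F=k((t))$ and $O=k[[t]]$. Now only finitely many choices are available at each scale. Instead of making the choices one by one, we shall make one digit of a determinant constant.

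Call a map $\Theta\colon t^rO\to t^rO$, where $r\geq0$, \emph{short} if it is $k$-linear and $|\Theta x|\leq|x|$ for all $x$. For $x\in O$, write $[x]_i$ for the coefficient of $t^i$ in $x$.

\begin{lem}\label{l.symmetric}
For every short $\Phi\colon O\to O$ and every $n\geq1$ there is a short $\Phi'\colon O\to O$ such that for all $x,y\in O$,
\[
\Phi'x\equiv\Phi x\pmod{t^n}\qquad\text{and}\qquad[y\cdot\Phi'x]_{2n}=[x\cdot\Phi'y]_{2n}.
\]
\end{lem}

\begin{proof}
Put $\phi_{ij}=[\Phi(t^j)]_i$, and note that $\phi_{ij}=0$ for $i<j$. Define
\[
\Phi'x=\sum_{0\leq j\leq i<n}\phi_{ij}\big([x]_j\,t^i+[x]_{2n-i}\,t^{2n-j}\big).
\]
In each term, the exponent of $t$ is at least the index of the digit of $x$ which multiplies it. So $\Phi'$ is short. The terms $\phi_{ij}[x]_jt^i$ add up to $\Phi x$ modulo $t^n$, and the other terms lie in $t^nO$. Lastly,
\[
[y\cdot\Phi'x]_{2n}=\sum_{0\leq j\leq i<n}\phi_{ij}\big([x]_j[y]_{2n-i}+[x]_{2n-i}[y]_j\big),
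\]
which is symmetric in $x$ and $y$.
\end{proof}

A line in $F^2$ is \emph{flat} if it has an equation $y=sx+c$ with $s\in O$.

\begin{rem}\label{r.closed}
Since $O$ is compact, the triples of points which lie on a common flat line form a closed set. Thus if no flat line meets all of three given compact sets, the same is true of small enough neighborhoods of these sets.
\end{rem}

Let $r\geq1$. An \emph{$r$-square} is a coset of $(t^rO)^2$ contained in $O\times F$. Three $r$-squares, containing points with first coordinates $d_1,d_2,d_3$ respectively, are \emph{independent} if $d_2-d_1$ and $d_3-d_1$ are linearly independent in the $k$-vector space $O/t^rO$.

\begin{lem}\label{l.graphs}
Let $\mathcal B$ be a finite set of $r$-squares. There are a short map $\Theta\colon t^rO\to t^rO$ and points $c_B\in B$, for $B\in\mathcal B$, such that the sets
\[
\Gamma_B=c_B+\{(x,\Theta x)\setdef x\in t^rO\}\subseteq B
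\]
have the following property: for independent $B_1,B_2,B_3\in\mathcal B$, no flat line meets all of $\Gamma_{B_1},\Gamma_{B_2},\Gamma_{B_3}$.
\end{lem}

\begin{proof}
Start with $\Theta=0$ and arbitrary $c_B\in B$. We treat the finitely many independent triples one at a time. Suppose some have been treated. The $\Gamma_B$ are compact, so by Remark~\ref{r.closed} there is $n\geq r$ such that the treated triples keep the desired property under any change which preserves the values of $\Theta$ and the points $c_B$ modulo $t^n$.

Let $B_1,B_2,B_3$ be the next triple. We may assume that some flat line, with slope $s\in O$, meets all three squares. Write $c_{B_i}-c_{B_1}=(\delta_i,\eta_i)$, so that $\eta_i-s\delta_i\in t^rO$.

We first put the three sets on a single graph. As $\delta_2$ and $\delta_3$ are independent modulo $t^rO$, there is a $k$-linear map $\Psi\colon O\to t^rO$ with
\[
\Psi x=\Theta x-sx\quad(x\in t^rO),\qquad\Psi\delta_i=\eta_i-s\delta_i\quad(i=2,3).
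\]
Let $\Phi x=\Psi x+sx$. Then $\Phi$ extends $\Theta$, and $\Phi\delta_i=\eta_i$ for $i=1,2,3$. Moreover $\Phi$ is short, because $|\Psi x|<|x|$ for $x\in O\setminus t^rO$.

Take $\Phi'$ from Lemma~\ref{l.symmetric}. Let $\gamma_1=\gamma_2=0$ and $\gamma_3=t^{2n}/\delta_2$. Since $\delta_2\notin t^rO$ and $n\geq r$, we have $\gamma_3\in t^nO$. Now replace $\Theta$ by the restriction of $\Phi'$ to $t^rO$, and replace $c_{B_i}$ by
\[
c_{B_1}+(\delta_i,\Phi'\delta_i+\gamma_i)\qquad(i=1,2,3).
\]
Keep the other points $c_B$. Nothing has changed modulo $t^n$, so the triples treated earlier are safe.

Points $q_i$ of the new sets $\Gamma_{B_i}$ have the form
\[
q_i=c_{B_1}+(x_i,\Phi'x_i+\gamma_i),\qquad x_i\in\delta_i+t^rO.
\]
With $x=x_2-x_1$ and $y=x_3-x_1$, we obtain
\[
\det(q_2-q_1,\,q_3-q_1)=(x\cdot\Phi'y-y\cdot\Phi'x)+x\gamma_3.
\]
The coefficient of $t^{2n}$ in the bracket is $0$. Since $x\in\delta_2+t^rO\subseteq\delta_2(1+tO)$, the coefficient of $t^{2n}$ in $x\gamma_3$ is $1$. So the determinant is not zero, and $q_1,q_2,q_3$ are not collinear.
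\end{proof}

The point of using graphs of short maps is that a steep line which meets $B$ cannot miss $\Gamma_B$. So we can reach these graphs by sliding points along steep lines.

\begin{lem}\label{l.slide}
Let $C$ be a compact metrizable space, partitioned into clopen sets $C_1,C_2,C_3$. Let $b\colon C\to F^2$ and $u\colon C\to F$ be continuous, with $|u(z)|>1$ for all $z$, and let $\varepsilon>0$. Then there is a continuous $h\colon C\to F$ with $|h|\leq\varepsilon$ such that, putting
\[
b'(z)=b(z)+h(z)\,(1,u(z)),
\]
no flat line meets all of $b'[C_1],b'[C_2],b'[C_3]$.
\end{lem}

\begin{proof}
Dilations preserve slopes, so we may assume that $b[C]\subseteq O\times F$. Fix $n\geq1$ with $|t^n|\leq\varepsilon$. We slide twice.

Let $x(z)$ be the first coordinate of $b(z)$, and let $\bar x(z)=\sum_{j<n}[x(z)]_jt^j$. Define
\[
h_1(z)=\bar x(z)-x(z)+
\begin{cases}
0&\text{if $z\in C_1$,}\\
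t^n&\text{if $z\in C_2$,}\\
t^{n+1}&\text{if $z\in C_3$,}
\end{cases}
\]
and $b_1(z)=b(z)+h_1(z)(1,u(z))$. Then $h_1$ is continuous with values in $t^nO$. Let $r=n+2$, and let $B(z)$ be the $r$-square containing $b_1(z)$. By compactness only finitely many squares occur. If $z_i\in C_i$ for $i=1,2,3$, then the digits of $t^n$ and $t^{n+1}$ show that $B(z_1),B(z_2),B(z_3)$ are independent. Apply Lemma~\ref{l.graphs} to the squares which occur.

Write $b_1(z)=c_{B(z)}+(x_0,y_0)$ with $x_0,y_0\in t^rO$. For $h_2\in t^rO$, the point $b_1(z)+h_2\,(1,u(z))$ lies in $\Gamma_{B(z)}$ if
\[
h_2=u(z)^{-1}\big(\Theta(x_0+h_2)-y_0\big).
\]
As a function of $h_2$, the right-hand side is a contraction of $t^rO$ with constant at most $|t|$, and it depends continuously on $z$. So it has a unique fixed point $h_2(z)$, which is continuous in $z$. With $h=h_1+h_2$ we have $|h|\leq\varepsilon$ and $b'(z)\in\Gamma_{B(z)}$ for all $z$. The claim now follows from Lemma~\ref{l.graphs}.
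\end{proof}

\begin{prop}\label{p.local}
For $F=k((t))$ there is a reservoir for the lines of $F^d$ which is a homeomorphism onto its image.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of continuous selectors, with the complete metric
\[
\min\big\{1,\ \sup\nolimits_{z}\|a(z)-a'(z)\|\big\}.
\]
It is non-empty, since it contains $(\ell,w)\mapsto p_\ell$. We show that a generic element of $\mathcal S$ works. Write $v(z)$ for $v_\ell$, where $\ell$ is the owner of $z$. Call $(x,y)\in F^2$ \emph{steep} if $0<|x|<|y|$.

Fix a countable dense set of $F$-linear maps $F^d\to F^2$. A \emph{requirement} is a tuple $(\pi,C_1,C_2,C_3)$, where $\pi$ belongs to this set, the $C_i$ are pairwise disjoint compact open subsets of $Z$, and $\pi v(z)$ is steep for all $z$ in $C=C_1\cup C_2\cup C_3$. There are countably many requirements. A selector $a$ \emph{meets} the requirement if no flat line meets all three sets $\pi a[C_i]$.

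By Remark~\ref{r.closed}, the selectors which meet a given requirement form an open subset of $\mathcal S$. This set is also dense. Indeed, let $a\in\mathcal S$. For $z\in C$ write $\pi v(z)=\xi(z)(1,u(z))$. Then $\xi$ and $u$ are continuous, $|u|>1$, and $\xi$ is bounded away from $0$. Apply Lemma~\ref{l.slide} to the restriction of $\pi a$ to $C$, and put
\[
a'(z)=a(z)+h(z)\xi(z)^{-1}v(z)\quad(z\in C),\qquad a'(z)=a(z)\quad(z\notin C).
\]
Then $a'\in\mathcal S$ meets the requirement, and $a'$ is as close to $a$ as we wish. By the Baire category theorem, we may fix $a\in\mathcal S$ which meets every requirement.

\medskip

\emph{No line has three visitors.} Suppose $z_1,z_2,z_3$ are distinct visitors of $m$. Then $v(z_i)\notin Fv_m$ for each $i$. As $F$ is infinite, there are linear functionals $\pi_1,\pi_2$ on $F^d$ which vanish at no $v(z_i)$ and satisfy $\pi_1v_m\neq0=\pi_2v_m$. Multiply $\pi_2$ by a large scalar. Then $\pi=(\pi_1,\pi_2)$ makes every $\pi v(z_i)$ steep, and $|\pi_2v_m|<|\pi_1v_m|$. These conditions on $\pi$ are open, so some $\pi$ in our countable dense set satisfies them. As $Z$ is locally compact and zero-dimensional, this $\pi$ forms a requirement together with small neighborhoods $C_i$ of the $z_i$. But $\pi[m]$ is a flat line which meets every $\pi a[C_i]$, a contradiction.

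\medskip

\emph{The map $a$ is injective.} No point has three preimages, since they would all be visitors of any line through that point other than their owners. Now suppose $a(z_1)=a(z_2)=x$ with $z_1\neq z_2$, and let $\ell_1,\ell_2$ be the owners. Pick a line $\ell_3$ not containing $x$. It meets $\ell_1\cup\ell_2$ in at most two points, while $a$ takes infinitely many values on $\{\ell_3\}\times\cantor$. So $\ell_3$ owns some $z_3$ with $a(z_3)\notin\ell_1\cup\ell_2$. The line through $x$ and $a(z_3)$ differs from $\ell_1,\ell_2,\ell_3$, so it has three visitors, which is impossible.

\medskip

Lastly, by \eqref{e.normal} the preimage under $a$ of a compact set is compact. A continuous injection between metrizable spaces with this property is a homeomorphism onto its image.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.general}]
By Ostrowski's theorem, the only complete archimedean valued fields are $\reals$ and $\mathbb C$. A non-archimedean local field is either a finite extension of some $\mathbb Q_p$ or of the form $k((t))$ with $k$ finite \cite[Ch.~I]{weil}. So a field as in Theorem~\ref{t.general} falls under Proposition~\ref{p.noncompact} or Proposition~\ref{p.local}, and Lemma~\ref{l.recipe} applies. Theorem~\ref{t.main} is the case $F=k((t))$, $d=2$, $\nu=2$.
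\end{proof}

\begin{rem}
Theorem~\ref{t.main} is provable in ZF. The statement that a given code describes a $G_\delta$ two-point set over $k((t))$ is $\Pi^1_2$, so by Shoenfield absoluteness a code found in $L$ works.
\end{rem}

\begin{rem}
Lemma~\ref{l.recipe} applies to the real plane as well, so a reservoir there would give a Borel two-point set. We do not know whether one exists. Lemma~\ref{l.graphs} relies on the abundance of short maps, whereas every continuous additive self-map of $\reals$ or of $\ints_p$ is multiplication by a scalar.
\end{rem}

\section{Each distance exactly once}\label{s.distance}

For linear equations, rounding can take the place of Lemma~\ref{l.graphs}, and rounding is available in $\reals$. Let $T=(0,\infty)$ and $Z=T\times\cantor$, and let $\mu\colon Z\to T$ be the projection.

\begin{lem}\label{l.free}
There is a Borel map $b\colon Z\to\reals$ such that
\[
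\sum_{j=1}^n\big(c_j\,b(z_j)+d_j\,\mu(z_j)\big)\neq0
\]
whenever $n\geq1$, the $z_j\in Z$ are distinct, $c_j\in\ints\setminus\{0\}$ and $d_j\in\ints$.
\end{lem}

\begin{proof}
We work in the Banach space of bounded Borel functions on $Z$. Fix the coefficients and pairwise disjoint sets $C_1,\dots,C_n$ from a countable base of $Z$. The functions $b$ for which the sum is bounded away from $0$ on $C_1\times\dots\times C_n$ form an open set. This set is dense: changing $b$ by at most $\varepsilon$, we can make $c_jb+d_j\mu$ take values in $\varepsilon\ints$ on $C_j$ for $j>1$, and in $\varepsilon/2+\varepsilon\ints$ on $C_1$ for $j=1$. Now apply the Baire category theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.distance}]
Fix $b$ as in Lemma~\ref{l.free}, and put $\beta(z,i)=b(z)+i\mu(z)$ for $z\in Z$ and $i\in\{0,1\}$. By that lemma and since $\mu>0$, the map $\beta$ is injective. A \emph{mixed representation} of $m\in T$ is a tuple $(z,i,z',i')$ with $z\neq z'$ and $\beta(z,i)-\beta(z',i')=m$.

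If $(z_1,i_1,z_2,i_2)$ and $(z_3,i_3,z_4,i_4)$ are mixed representations of the same $m$, then
\begin{equation}\label{e.share}
z_1=z_3\quad\text{or}\quad z_2=z_4.
\end{equation}
For otherwise, collecting terms in
\[
\beta(z_1,i_1)-\beta(z_2,i_2)-\beta(z_3,i_3)+\beta(z_4,i_4)=0
\]
cancels no $b(z_j)$, contrary to Lemma~\ref{l.free}. Given $m$, either half of a representation determines the other, so by \eqref{e.share} each $m$ has only finitely many mixed representations. By the Lusin--Novikov theorem and Lemma~\ref{l.fixed}, there is therefore a $G_\delta$ set $V\subseteq Z$ such that
\[
|V_m|=
\begin{cases}
0&\text{if $m$ has a mixed representation $(z,i,z',i')$ with $z,z'\in V$,}\\
1&\text{otherwise.}
\end{cases}
\]
The set $A=\beta[V\times\{0,1\}]$ is Borel by \cite[15.1]{kechris}.

A pair of points of $A$ at distance $m$ comes either from a single $z\in V$ with $\mu(z)=m$, or from a mixed representation of $m$ with both entries in $V$. By the choice of $V$, exactly one of these two kinds of pair occurs, and there is at most one pair of the first kind.

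Suppose there are two of the second kind, $(z_1,i_1,z_2,i_2)\neq(z_3,i_3,z_4,i_4)$. By \eqref{e.share} we may assume $z_1=z_3$, the other case being symmetric. Then $i_1\neq i_3$, and so
\[
|\beta(z_2,i_2)-\beta(z_4,i_4)|=\mu(z_1).
\]
As $z_1\in V$, the number $\mu(z_1)$ has no mixed representation with both entries in $V$. Hence $z_2=z_4$ and $\mu(z_2)=\mu(z_1)$. But $z_1$ and $z_2$ are distinct elements of $V$, which contradicts $|V_{\mu(z_1)}|\leq1$.
\end{proof}

\end{document}
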